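\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\gota}{\mathfrak{a}}
\newcommand{\gotb}{\mathfrak{b}}
\newcommand{\gotg}{\mathfrak{g}}
\newcommand{\gothh}{\mathfrak{h}}
\newcommand{\gott}{\mathfrak{t}}
\newcommand{\Ni}{\mathbb{N}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\cl}{\mathcal{L}}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}

\begin{document}

\begin{center}
{\Large\bf Series of sectorial forms and orthogonal projections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Batty and ter Elst on series of
sectorial forms. For closed and non-closable forms alike, the theorem reduces
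to the strong convergence of a decreasing sequence of orthogonal projections.
\end{abstract}

\noindent

\section{Introduction} \label{S1}

The basic result on increasing sequences of forms is due to Kato
(\cite{Kat} Theorem~VIII.3.13a) and Simon (\cite{Sim} Theorem~3.1).

\begin{thm} \label{t101}
Consider closed symmetric forms $0 \leq \gothh_1 \leq \gothh_2 \leq \ldots$ in a
Hilbert space~$H$. Their pointwise limit $\gothh_\infty$, taken on the space of
those $u \in \bigcap_n D(\gothh_n)$ for which $\sup_n \gothh_n(u) < \infty$, is a
closed form. If this space is dense, then the self-adjoint operators associated
with the $\gothh_n$ converge in the strong resolvent sense to the one associated
with $\gothh_\infty$.
\end{thm}

Batty and ter Elst \cite{BE} extended this to forms that need be neither
symmetric nor closable. The purpose of this note is to give an elementary proof
of their theorem, which does not rely on Theorem~\ref{t101}.

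All Hilbert spaces are complex, and forms are linear in the first variable.
For $\theta \in [0,\frac{\pi}{2})$ write
$\Sigma_\theta = \{ r e^{i\alpha} : r \geq 0, \ |\alpha| \leq \theta \}$.
Let $\gota$ be a sesquilinear form whose domain $D(\gota)$ is a subspace of $H$.
It is {\bf sectorial with vertex $0$ and semi-angle $\theta$} if
$\gota(u) := \gota(u,u) \in \Sigma_\theta$ for all $u \in D(\gota)$.
Such a form is {\bf closed} if $D(\gota)$ is complete for the norm given by
\[
\|u\|_{D(\gota)}^2 = \RRe \gota(u) + \|u\|_H^2 .
\]
Following \cite{AE} and \cite{BE}, the {\bf graph associated with $\gota$}
consists of the pairs $(x,f) \in H \times H$ that admit a sequence
$(u_m)_{m \in \Ni}$ in $D(\gota)$ with
\begin{equation} \label{e101}
u_m \to x \text{ in } H, \quad
\sup_m |\gota(u_m)| < \infty, \quad
\gota(u_m,v) \to (f,v)_H \text{ for all } v \in D(\gota).
\end{equation}
If $D(\gota)$ is dense, then this is the graph of an $m$-sectorial operator, and
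if $\gota$ is also closed, then it is the classical associated operator.
Both facts are reproved along the way.

The theorem of Batty and ter Elst (\cite{BE} Theorem~1.2) reads as follows.

\begin{thm} \label{t102}
Let $\gotb_1,\gotb_2,\ldots$ be sectorial forms in a Hilbert space $H$, all with
vertex $0$ and the same semi-angle $\theta \in [0,\frac{\pi}{2})$. Put
$\gota_n = \gotb_1 + \ldots + \gotb_n$, with domain $\bigcap_{k=1}^n D(\gotb_k)$,
and
\[
D(\gota_\infty)
= \Big\{ u \in \bigcap_{k=1}^\infty D(\gotb_k) :
         \sum_{k=1}^\infty \RRe \gotb_k(u) < \infty \Big\} .
\]
Then $\gota_\infty(u,v) := \sum_{k=1}^\infty \gotb_k(u,v)$ converges for all
$u,v \in D(\gota_\infty)$. Assume that $D(\gota_\infty)$ is dense in $H$, and
denote by $A_n$ the $m$-sectorial operator associated with $\gota_n$.
\begin{enumerate}
\item
The sequence $(A_n)_{n \in \Ni}$ converges in the strong resolvent sense to an
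$m$-sectorial operator $A_\infty$.
\item
If every $\gota_n$ is closed, then so is $\gota_\infty$, and $A_\infty$ is the
operator associated with $\gota_\infty$.
\end{enumerate}
\end{thm}

As in \cite{BE}, we prove this without the density assumption, with graphs in
place of operators. Theorem~\ref{t101} is contained in the case $\theta = 0$:
take $\gotb_1 = \gothh_1$ and $\gotb_n = \gothh_n - \gothh_{n-1}$ for $n \geq 2$.

We know of two earlier proofs. The one in \cite{BE} uses a diagonal argument,
tail estimates and a passage from weak to strong convergence. For non-closed
forms it is repeated on a weighted system of completions of the spaces
$D(\gota_n)$, whose connecting maps need not be injective. A shorter proof was
found by Vogt and Voigt (\cite{VV1} Theorems~4.1 and~5.1), by the method that
Ouhabaz \cite{Ouh} had used for a related result. It starts from the symmetric
theorem for non-densely defined forms and, in the non-closed case, from Simon's
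theorem that taking regular parts preserves order. It then applies the
holomorphic dependence of resolvents on forms and Vitali's theorem. In both
proofs the closedness of $\gota_\infty$ requires its own argument.

Our proof uses none of these results. We complete the domain of each
\emph{summand} $\gotb_k$ and take the orthogonal sum $K$ of $H$ and these
completions. Then there are bounded operators $j \colon K \to H$ and $S = S^*$
on $K$, both independent of $n$, and orthogonal projections $P_n$ in $K$ such
that
\[
(A_n + I)^{-1} = j \, (I + i P_n S P_n)^{-1} P_n \, j^* .
\]
If one adds to $P_n$ the projection onto the coordinates beyond the $n$-th, one
obtains a decreasing sequence of projections. So the $P_n$ converge strongly,
and hence so do the resolvents. The limit is given by the same formula, from
which Statement~(b) can be read off.

The ingredients are familiar. Factorising a sectorial form through an operator
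$I + iS$ goes back to Kato (\cite{Kat} Section~VI.3). Such factorisations are
applied to form sums by Hassi, Sandovici and de Snoo \cite{HSS}, and
representing maps are applied to monotone sequences of semibounded forms by
Hassi and de Snoo \cite{HS}. For $S = 0$ the displayed formula is in essence the
von Neumann--Stone formula for $(I + T^*T)^{-1}$ as a corner of the projection
onto the graph of $T$, see \cite{Sto}. The description of graphs by a form and
a map $j$ is due to Arendt and ter Elst \cite{AE}, and Lemma~\ref{l202} is a
version of their Proposition~3.3. Lemma~\ref{l201}(b) is the usual stability
argument for Galerkin approximations; compare \cite{CE} Theorem~3.7 and
\cite{VV2} Example~5.1. A direct sum, of different spaces, also occurs in
\cite{BE}. What we add is the choice of $K$ and the observation that it turns
the theorem into a statement about nested subspaces.

Section~\ref{S2} contains two lemmas on graphs. We obtain
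Theorem~\ref{t102}(a) in Section~\ref{S3} and Theorem~\ref{t102}(b) in
Section~\ref{S4}. Only textbook facts on Hilbert spaces and bounded operators
are used.

\section{Graphs and projections} \label{S2}

In this section we express resolvents in terms of orthogonal projections.
We first fix the terminology. A {\bf graph} in $H$ is a subspace $A$ of
$H \times H$, and it is an {\bf operator} if $(0,f) \in A$ implies $f = 0$.
For $\lambda \in \Ci$ put $A + \lambda I = \{ (x, f + \lambda x) : (x,f) \in A \}$.
A graph $A$ is {\bf invertible} if $A = \{ (Rg,g) : g \in H \}$ for some
$R \in \cl(H)$, and then $A^{-1} := R$. It is {\bf $m$-sectorial} with vertex $0$
and semi-angle $\theta$ if $A + I$ is invertible and $(f,x)_H \in \Sigma_\theta$
for all $(x,f) \in A$. For such graphs, $A_n \to A$ in the
{\bf strong resolvent sense} means that $(A_n + I)^{-1} \to (A + I)^{-1}$
strongly. (For other resolvent points see Remark~\ref{r302}.)

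Let $K$ be a second Hilbert space, let $j \in \cl(K,H)$ and let $S \in \cl(K)$ be
self-adjoint. Put $\gott(\xi,\eta) = (\xi + i S \xi,\eta)_K$, so that
$\RRe \gott(\xi) = \|\xi\|_K^2$. Throughout this section we assume that
\begin{equation} \label{e201}
\gott(\xi) - \|j\xi\|_H^2 \in \Sigma_\theta \quad \text{for all } \xi \in K .
\end{equation}
For a closed subspace $V$ of $K$, let $A_V$ be the graph of all pairs $(j\xi,f)$,
with $\xi \in V$ and $f \in H$, such that
\begin{equation} \label{e202}
\gott(\xi,\eta) = (f + j\xi, j\eta)_H \quad \text{for all } \eta \in V .
\end{equation}

\begin{lemma} \label{l201}
Let $V,V_1,V_2,\ldots$ be closed subspaces of $K$, with orthogonal projections
$P,P_1,P_2,\ldots$.
\begin{enumerate}
\item
The graph $A_V$ is $m$-sectorial with vertex $0$ and semi-angle $\theta$, and
\begin{equation} \label{e203}
(A_V + I)^{-1} = j \, (I + i P S P)^{-1} P \, j^* .
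\end{equation}
If $j(V)$ is dense in $H$, then $A_V$ is an operator.
\item
If $P_n \to P$ strongly, then $A_{V_n} \to A_V$ in the strong resolvent sense.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $PSP$ is self-adjoint, $T = I + iPSP$ is invertible and
$\|T^{-1}\| \leq 1$. By definition, $(x,g) \in A_V + I$ if and only if $x = j\xi$
for some $\xi \in V$ with $P(\xi + iS\xi) = P j^* g$. These two conditions on
$\xi$ are together equivalent to $T\xi = P j^* g$, because the last equation
forces $\xi \in V$. This proves (\ref{e203}).

Taking $\eta = \xi$ in (\ref{e202}) gives
$(f,j\xi)_H = \gott(\xi) - \|j\xi\|_H^2 \in \Sigma_\theta$. If $j\xi = 0$, then the
same identity gives $\xi = 0$, and (\ref{e202}) shows that $f \perp j(V)$.
So $A_V$ is an operator if $j(V)$ is dense.

(b) Products of strongly convergent sequences of operators converge strongly,
so $T_n = I + i P_n S P_n \to T$ strongly. Since $\|T_n^{-1}\| \leq 1$, it follows
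that $T_n^{-1} - T^{-1} = T_n^{-1} (T - T_n) T^{-1} \to 0$ strongly.
Now apply (\ref{e203}).
\end{proof}

The second lemma translates the definition (\ref{e101}) into this setting.

\begin{lemma} \label{l202}
Let $\gota$ be a sesquilinear form in $H$ and let $Q \colon D(\gota) \to K$ be a
linear map such that
\begin{equation} \label{e204}
jQu = u \quad \text{and} \quad \gott(Qu,Qv) = \gota(u,v) + (u,v)_H
\end{equation}
for all $u,v \in D(\gota)$. Then $\gota$ is sectorial with vertex $0$ and
semi-angle $\theta$, and it is closed if and only if $Q(D(\gota))$ is closed in
$K$. The graph associated with $\gota$ is $A_V$, where
$V = \overline{Q(D(\gota))}$.
\end{lemma}

\begin{proof}
Sectoriality follows from (\ref{e201}). Taking real parts in (\ref{e204}) gives
$\|Qu\|_K = \|u\|_{D(\gota)}$, which proves the assertion on closedness.

Suppose that $\xi \in V$ and $f \in H$ satisfy (\ref{e202}). Choose
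$u_m \in D(\gota)$ with $Qu_m \to \xi$. By (\ref{e204}) we have $u_m \to j\xi$, the
sequence $(\gota(u_m))_{m \in \Ni}$ is bounded, and
$\gota(u_m,v) \to \gott(\xi,Qv) - (j\xi,v)_H = (f,v)_H$ for all $v \in D(\gota)$.
So (\ref{e101}) holds with $x = j\xi$.

Conversely, assume (\ref{e101}). Then $(Qu_m)_{m \in \Ni}$ is bounded, so a
subsequence converges weakly to some $\xi \in V$. Passing to the limit in
(\ref{e204}) gives $j\xi = x$ and $\gott(\xi,Qv) = (f + x, jQv)_H$ for all
$v \in D(\gota)$. By continuity (\ref{e202}) holds, so $(x,f) \in A_V$.
\end{proof}

If $\gota$ is closed, then $V = Q(D(\gota))$. So $A_V$ consists of the pairs
$(u,f) \in D(\gota) \times H$ with $\gota(u,v) = (f,v)_H$ for all
$v \in D(\gota)$, which is the classical definition.

\section{Sums of general forms} \label{S3}

In this section we construct $K$ and prove the graph version of
Theorem~\ref{t102}(a). Let $\gotb_k$, $\gota_n$ and $D(\gota_\infty)$ be as in
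that theorem. We assume neither density nor closability.

Let $k \in \Ni$ and write $\gotb_k = \gothh + i \gotg$ with symmetric forms
$\gothh$ and $\gotg$. Then $\gothh$ is a semi-inner product on $D(\gotb_k)$.
Let $K_k$ be the Hilbert space obtained by factoring out its null space and
completing, and let $q_k \colon D(\gotb_k) \to K_k$ be the natural map.
Thus $\|q_k u\|^2 = \RRe \gotb_k(u)$. Sectoriality means that
$|\gotg(u)| \leq (\tan\theta) \|q_k u\|^2$. As $\gotg$ is symmetric, polarisation
and scaling give $|\gotg(u,v)| \leq (\tan\theta) \|q_k u\| \, \|q_k v\|$.
Hence there is a self-adjoint $S_k \in \cl(K_k)$ with $\|S_k\| \leq \tan\theta$ and
\begin{equation} \label{e301}
\gotb_k(u,v) = ((I + i S_k) q_k u, q_k v)_{K_k}
\quad \text{for all } u,v \in D(\gotb_k).
\end{equation}
Define
\[
K = H \oplus K_1 \oplus K_2 \oplus \cdots, \quad
S = 0 \oplus S_1 \oplus S_2 \oplus \cdots, \quad
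j(\xi_0,\xi_1,\ldots) = \xi_0 .
\]
The operator $S$ is bounded because the semi-angle does not depend on $k$.
Condition (\ref{e201}) holds, since
\[
\gott(\xi) - \|j\xi\|_H^2
= \sum_{k=1}^\infty \big( \|\xi_k\|^2 + i (S_k \xi_k,\xi_k) \big)
\in \Sigma_\theta .
\]
Next put
\begin{align*}
Q_n u & = (u, q_1 u, \ldots, q_n u, 0, 0, \ldots) && (u \in D(\gota_n)), \\
Q_\infty u & = (u, q_1 u, q_2 u, \ldots) && (u \in D(\gota_\infty)).
\end{align*}
Observe that $D(\gota_\infty)$ is precisely the set of all
$u \in \bigcap_k D(\gotb_k)$ for which $(u,q_1 u,q_2 u,\ldots)$ belongs to $K$.
In particular it is a subspace. By (\ref{e301}), the series
$(u,v)_H + \sum_k \gotb_k(u,v)$ is the expansion in coordinates of the inner
product $((I + iS) Q_\infty u, Q_\infty v)_K$, so it converges absolutely for all
$u,v \in D(\gota_\infty)$. This is the first assertion of Theorem~\ref{t102}.
Also by (\ref{e301}), the pair $(\gota_n,Q_n)$ satisfies (\ref{e204}) for every
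$n \in \Ni \cup \{\infty\}$.

For $n \in \Ni$ let $V_n = \overline{Q_n(D(\gota_n))}$, and let $E_n$ be the
orthogonal projection in $K$ given by $E_n \xi = (\xi_0,\ldots,\xi_n,0,0,\ldots)$.
Define the closed subspace
\[
V_\infty = \{ \xi \in K : E_n \xi \in V_n \text{ for all } n \in \Ni \} .
\]
Since $E_n Q_\infty u = Q_n u$ for all $u \in D(\gota_\infty)$, we have
\begin{equation} \label{e302}
Q_\infty(D(\gota_\infty)) \subset V_\infty .
\end{equation}

\begin{thm} \label{t301}
For every $n \in \Ni$ the graph $A_n$ associated with $\gota_n$ is $m$-sectorial.
The sequence $(A_n)_{n \in \Ni}$ converges in the strong resolvent sense to the
$m$-sectorial graph $A_\infty := A_{V_\infty}$. If $D(\gota_\infty)$ is dense in
$H$, then all these graphs are operators.
\end{thm}

\begin{proof}
Lemma~\ref{l202} gives $A_n = A_{V_n}$. Let $P_n$ and $P_\infty$ be the orthogonal
projections onto $V_n$ and $V_\infty$. By Lemma~\ref{l201}, for the first two
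assertions it suffices to show that $P_n \to P_\infty$ strongly. Consider
\[
M_n = \{ \xi \in K : E_n \xi \in V_n \} = V_n \oplus \ker E_n .
\]
The sum is orthogonal, so the projection onto $M_n$ is $P_n + (I - E_n)$.
We have $E_n Q_{n+1} u = Q_n u$ for all $u \in D(\gota_{n+1})$, and therefore
$E_n(V_{n+1}) \subset V_n$. As $E_n = E_n E_{n+1}$, this gives
$M_{n+1} \subset M_n$. The projections onto a decreasing sequence of closed
subspaces converge strongly to the projection onto the intersection, which here
is $V_\infty$. Since $I - E_n \to 0$ strongly, we conclude that
$P_n \to P_\infty$ strongly.

Finally, $D(\gota_\infty) \subset D(\gota_n) \subset j(V_n)$ for all $n \in \Ni$,
and $D(\gota_\infty) \subset j(V_\infty)$ by (\ref{e302}). So the last assertion
follows from Lemma~\ref{l201}(a).
\end{proof}

\begin{rem} \label{r302}
As usual, convergence extends to every $\lambda \in \Ci$ with
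$-\lambda \notin \Sigma_\theta$. Indeed, by the numerical range estimate and the
Neumann series, $R_n = (A_n + \lambda I)^{-1}$ exists and has norm at most
$1/\dist(-\lambda,\Sigma_\theta)$ for all $n \in \Ni \cup \{\infty\}$.
The resolvent identity then gives
\[
R_n - R_\infty
= \big( I + (1-\lambda) R_n \big)
  \big( (A_n + I)^{-1} - (A_\infty + I)^{-1} \big)
  \big( I + (1-\lambda) R_\infty \big) ,
\]
which tends to $0$ strongly.
\end{rem}

\section{Sums of closed forms} \label{S4}

We keep the notation of Section~\ref{S3}. For closed forms the inclusion
(\ref{e302}) is an equality, and this yields the graph version of
Theorem~\ref{t102}(b).

\begin{thm} \label{t401}
If every $\gota_n$ is closed, then $\gota_\infty$ is closed and $A_\infty$ is the
graph associated with $\gota_\infty$.
\end{thm}

\begin{proof}
By Lemma~\ref{l202} we have $V_n = Q_n(D(\gota_n))$ for all $n \in \Ni$.
Let $\xi \in V_\infty$ and put $u = \xi_0$. For each $n$ the vector $E_n \xi$ lies
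in $Q_n(D(\gota_n))$ and has zeroth coordinate $u$. Hence $u \in D(\gota_n)$ and
$E_n \xi = Q_n u$. Thus $\xi = (u,q_1 u,q_2 u,\ldots)$. Since $\xi \in K$, this
means that $u \in D(\gota_\infty)$ and $\xi = Q_\infty u$. Together with
(\ref{e302}) we obtain $Q_\infty(D(\gota_\infty)) = V_\infty$, which is closed in
$K$. Both assertions now follow from Lemma~\ref{l202}, applied to
$(\gota_\infty,Q_\infty)$.
\end{proof}

Theorems~\ref{t301} and~\ref{t401} complete the proof of Theorem~\ref{t102}.

\begin{rem} \label{r402}
Without closedness, Lemma~\ref{l202} still shows that the graph associated with
$\gota_\infty$ is $A_W$, where
$W = \overline{Q_\infty(D(\gota_\infty))} \subset V_\infty$. So it equals
$A_\infty$ whenever $W = V_\infty$. In \cite{BE} Example~3.6 the two graphs
differ, and hence the inclusion can be strict.
\end{rem}

\end{document}
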